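\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bX}{\mathbb X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\title[Supercongruences for $1/\pi^2$, $1/\pi^3$ and $1/\pi^4$]{$p$-adic Wilf-Zeilberger Forms and Supercongruences for $1/\pi^2$, $1/\pi^3$ and $1/\pi^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zudilin conjectured that truncations of Ramanujan-like series for
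$1/\pi^m$ satisfy congruences modulo $p^{2m+1}$. We prove this for
five series for $1/\pi^2$, for Gourevich's series for $1/\pi^3$, and
for the series of Cullen and Zhao for $1/\pi^4$. We allow any
truncation of length divisible by $p$, and we identify the next term
with a $p$-adic $L$-value, as conjectured by Guillera. The proof lets
Dwork's Frobenius act on overconvergent cochains and shows that it
fixes two Wilf-Zeilberger forms up to a homotopy divisible by a high
power of $p$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Ramanujan-type supercongruences go back to Van Hamme \cite{VH}, who
noticed that several of Ramanujan's series for $1/\pi$ have $p$-adic
counterparts. Let $P$ be a polynomial of degree $m$ and put
\begin{equation}\label{eq:series}
A(n)=\frac{(\alpha_1)_n\cdots(\alpha_{2m+1})_n}{n!^{2m+1}}\,z^n\,,\qquad
S(N)=\sum_{n=0}^{N-1}P(n)A(n)\,.
\end{equation}
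For a few choices of rational data, $S(\infty)$ is a rational multiple
of $\sqrt{(-1)^mD}/\pi^m$, where $D$ is the discriminant of a
character $\chi$ of order at most two. Zudilin \cite{Z} conjectured
that the known series of this kind satisfy
\begin{equation}\label{eq:zudilin}
S(p)\equiv\chi(p)\,p^mP(0)\pmod{p^{2m+1}}\,.
\end{equation}
Guillera \cite{G1,G2} extended the conjecture to $S(pN)$. Following an
observation of Y.~Zhao, he also predicted that the next term is a
rational multiple of a $p$-adic $L$-value.

For $m=1$ the series come from elliptic curves with complex
multiplication. This was used in \cite{CDLNS} to prove
\eqref{eq:zudilin} modulo $p^2$, and by Beukers \cite{B} to reach
$p^3$ at split primes. No such parametrization is known for $m\ge2$,
and progress has come one series at a time from the Wilf-Zeilberger
(WZ) method; see \cite{Z,GZ,Q} and the references in \cite{Q}. In the
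numbering of Table~\ref{tab:series}, Zudilin proved
\eqref{eq:zudilin} for series 3. He obtained series 1 modulo $p^4$
and series 2 modulo $p^2$, and he stated Gourevich's series 6 as a
conjecture. Series 1--5 are due to Guillera and Almkvist-Guillera,
series 7 to Cullen and series 8 to Zhao; see the survey \cite{CG}. The
sums of series 6--8 were established by Au \cite{Au}.

Our main result, Theorem~\ref{thm:main}, is an exact formula
\[
S(pN)-\chi(p)\,p^mS(N)=(pN)^{2m+1}A(N)\,g(N)\,,\qquad g(0)=r\,L_p(m+1,\chi)\,,
\]
for all eight series and all $N$. Here $g$ is a power series that
converges on the closed unit disc. Its coefficients lie in $\Z_p$ for
$p\ge5$ if $m=2$, and for $p\ge7$ if $m=3,4$. This proves the
conjectures of Zudilin and Guillera for these series. Some cases with
$m=2$ and $N=1$ overlap with the WZ literature. We know of no earlier
proof for series 6--8, or of the formula for general $N$. We do not
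settle the conjecture for every series: the other four hypergeometric
series for $1/\pi^2$ listed in \cite{Z} are not treated.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.4}\setlength{\arraycolsep}{3pt}
\[
\begin{array}{|c|c|c|c|c|c|}\hline
 &\alpha&z&P(n)&S(\infty)&r\\\hline
1&\hf^{[5]}&-2^{-2}&20n^2+8n+1&8/\pi^2&7\cdot2^{6}\\
2&\hf^{[5]}&-2^{-10}&820n^2+180n+13&128/\pi^2&7\cdot2^{14}\\
3&\hf^{[3]},\frac14,\frac34&2^{-4}&120n^2+34n+3&32/\pi^2&7\cdot2^{10}\\
4&\hf^{[3]},\frac13,\frac23&(\frac34)^3&74n^2+27n+3&48/\pi^2&7\cdot2^{8}\\
5&\hf,\frac13,\frac23,\frac16,\frac56&-(\frac34)^6&1930n^2+549n+45&384/\pi^2&7\cdot2^{14}\\
6&\hf^{[7]}&2^{-6}&168n^3+76n^2+14n+1&32/\pi^3&-3\cdot2^{14}\\
7&\hf^{[7]},\frac14,\frac34&2^{-12}&43680n^4+20632n^3+4340n^2+466n+21&2048/\pi^4&93\cdot2^{21}\\
8&\hf^{[5]},\frac13,\frac23,\frac14,\frac34&-\frac{27}{256}&4528n^4+3180n^3+972n^2+147n+9&768/\pi^4&93\cdot2^{15}\\\hline
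\end{array}
\]
\caption{The eight series. Brackets denote multiplicities. The character
$\chi$ is $\chi_{-4}$ for series 6 and trivial otherwise.}
\label{tab:series}
\end{table}

We use a chain-level Frobenius, as in the work of Aldi and Peruni\v ci\'c on
Berglund-H\"ubsch duality \cite{AP}. They enlarge a Koszul complex of
polynomials to overconvergent series, which leaves the cohomology
unchanged and lets Dwork's Frobenius act on chains. They then compare
the Frobenius with a duality that is also defined on chains. In their
complex, monomials are related by Pochhammer symbols. We use such
relations as the differential, and the role of the duality is played
by a WZ form, which transports a class from one direction of a lattice
to all the others. The Frobenius is computed in one direction, where
the series is classical and the cohomology is small. The
supercongruences are read off in other directions, and their error
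terms are the values of the chain homotopy.

Several other ideas are borrowed. Viewing WZ pairs as closed forms is
due to Zeilberger \cite{Ze}. That Dougall's sums generate
Ramanujan-like series is due to Chu and Zhang \cite{CZ} and to Au
\cite{Au}, and our two forms are symmetric presentations of their
recurrences. For Weyl group symmetry of such sums see \cite{BRS}. The
compatibility of Frobenius with shifts of parameters is Dwork's
Boyarsky principle \cite{D}. A related one-variable operator is used
for an Ap\'ery-like sequence in \cite{Zh}.

The sections are arranged as follows. Sections~\ref{sec:lattices}
and~\ref{sec:cocycle} introduce the two lattices and their WZ forms.
Section~\ref{sec:over} contains the $p$-adic analysis. In
Section~\ref{sec:frob} we show that the Frobenius fixes the forms up to
homotopy, and in Section~\ref{sec:div} we bound the homotopy. In
Section~\ref{sec:lines} we restrict it to lines and evaluate it at
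five points. The main theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:examples} spells out two cases.

\section{Two Lattices}\label{sec:lattices}

We treat two cases in parallel. In case $A_5$, let $\bX$ be the affine
space with coordinates $w_1,\ldots,w_6$ subject to $\sum w_i=2$. Its
\emph{weights} are the $15$ affine functions
\[
\ell_{ij}=w_i+w_j\qquad(i\ne j)\,.
\]
In case $E_6$, the space $\bX$ has a further coordinate $y$, and there
are $12$ further weights
\[
\ell_i^\pm=1-w_i\pm y\,.
\]
The sum of all weights is the constant $10$, respectively $18$. No two
weights have proportional linear parts, even modulo a prime $p\ge5$.

For a vector $v$ write $\ell[v]=\ell(x+v)-\ell(x)$. Let $\Lambda$ be
the lattice of vectors with $\ell[v]\in\Z$ for every weight $\ell$.
The coordinates of such a vector are all in $\Z$ or all in $\hf+\Z$.
Let $e_i,e_y$ be the coordinate vectors and put
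\[
e_{ij}=e_i-e_j\,,\qquad u_{ijk}=e_i+e_j+e_k-\hf(e_1+\cdots+e_6)\,.
\]
The \emph{steps} are the $20$ vectors $u_{ijk}$ in case $A_5$, and the
$72$ vectors $e_{ij}$, $\pm e_y$, $u_{ijk}\pm\hf e_y$ in case $E_6$.
They generate $\Lambda$. We set
\[
(\nu,\delta,\eps)=(3,3,-1)\ \text{ in case }A_5\,,\qquad
(\nu,\delta,\eps)=(6,5,1)\ \text{ in case }E_6\,.
\]
A step raises $\nu$ weights by $1$, lowers $\nu$ weights by $1$ and
fixes the rest.

In case $E_6$, take the point $w_i=\frac13$, $y=0$ as origin. Then the
steps are the roots of $E_6$, and the functions $\ell-\frac23$ are the
weights of a $27$-dimensional representation. The Weyl group permutes
the steps and the weights, and it preserves $Q=\hf\sum w_i^2+y^2$.

Let $(a)_k=\Gamma(a+k)/\Gamma(a)$ for $k\in\Z$. For $v\in\Lambda$ let
$\eps(v)=1$ if $v$ has integer coordinates and $\eps(v)=\eps$
otherwise. Define
\[
h_v=\eps(v)\prod_\ell(\ell)_{\ell[v]}\,,\qquad
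(\partial_vf)(x)=h_v(x)f(x+v)-f(x)\,.
\]
Up to sign, $h_v=H(x+v)/H(x)$ with $H=\prod_\ell\Gamma(\ell)$. The
operators $1+\partial_v$ define an action of $\Lambda$ on the ring
\[
\cM_\Q=\Q[\bX]\big[(\ell+j)^{-1}:\ell\text{ a weight},\ j\in\Z\big]\,.
\]
A \emph{cocycle}, or WZ form, is a family $\eta=(\eta_v)_{v\in\Lambda}$
such that
\begin{equation}\label{eq:cocycle}
\eta_{v+v'}(x)=\eta_v(x)+h_v(x)\,\eta_{v'}(x+v)\,.
\end{equation}
Every cocycle satisfies $\partial_v\eta_{v'}=\partial_{v'}\eta_v$. The
coboundary of a function $f$ is $\partial f=(\partial_vf)_v$.

\section{The Basic Cocycle}\label{sec:cocycle}

If $u$ is a step or one of the $e_{ij}$, put
\[
B_u^+=\prod_{\ell[u]=1}\ell\,,\qquad B_u^-=\prod_{\ell[u]=-1}(\ell-1)\,,
\]
so that $h_u=\eps(u)B_u^+/B_u^-$. In case $E_6$ let
$E_u=Q(x+u)-Q(x)$. In case $A_5$ let $E_u=1$ for a step and
$E_u=w_i-w_j+1$ for $u=e_{ij}$.

\begin{proposition}\label{prop:omega}
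There is a unique cocycle $\omega$ with values in $\cM_\Q$ such that
$\omega_u=E_u/B_u^-$ for all these $u$. If $\tau$ is a permutation of
the $w_i$ or the reflection $y\mapsto-y$, then
$\omega_{\tau v}(\tau x)=\omega_v(x)$.
\end{proposition}

\begin{proof}
Uniqueness is clear, and it implies the symmetry. For a step $u$ let
$[u]=(E_u/B_u^-,u)$, an element of $\cM_\Q\rtimes\Lambda$. We must
show that the group $G$ generated by the $[u]$ maps isomorphically to
$\Lambda$. Since $B^-_{-u}(x+u)=B_u^+(x)$ and
$E_{-u}(x+u)=-\eps E_u(x)$, we have $[u][-u]=1$.

Consider case $A_5$. The first component of $[u_{134}][u_{156}]$ is
\[
\frac{(\ell_{23}-1)(\ell_{24}-1)-\ell_{13}\ell_{14}}{(\ell_{56}-1)\,B^-_{e_{12}}}
=\frac{w_1-w_2+1}{B^-_{e_{12}}}\,,
\]
where we used $\sum w_i=2$. By symmetry, whenever $u+u'=e_{ij}$ the
product $[u][u']$ is an element $[e_{ij}]$ that depends only on $i,j$.
For steps $u\neq\pm u'$, one of $u\pm u'$ is some $e_{ij}$, so $G$ is
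abelian. From $[e_{ij}]=[u_{iab}][u_{jab}]^{-1}$ we get
$[e_{ij}][e_{jk}]=[e_{ik}]$. Hence the $[e_{ij}]$ generate a subgroup
$G_0$ that maps isomorphically to the integer vectors in $\Lambda$.
All the $[u]$ are congruent modulo $G_0$, so $G_0$ has index at most
two. Thus $G\cong\Lambda$.

Consider case $E_6$. We claim that $[u][u'][u'']=1$ for steps with
$u+u'+u''=0$. The Weyl group is transitive on such triples. It
therefore suffices to go around the triangle with vertices
$x_k=(w-e_k,y)$, $k=1,2,3$, where now $\sum w_i=3$. Note that
\[
H\cdot E_u/B_u^-=E_u\prod_\ell\Gamma\big(\ell+\min(0,\ell[u])\big)\,.
\]
Divide the three edge terms by the product of the Gamma values at the
minima of the weights over the triangle. The claim becomes
\[
(w_1-w_2)F(w_3)+(w_2-w_3)F(w_1)+(w_3-w_1)F(w_2)=0\,,
\]
where $F(T)=\prod_{j>3}(T+w_j-1)$. The left side is a Vandermonde
determinant times $w_1+w_2+w_3+\sum_{j>3}(w_j-1)$, which is zero.

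It follows that $[u]$ and $[u']$ commute when $u,u'$ are not
orthogonal. If they are orthogonal, then $u'$ is a sum of two roots
not orthogonal to $u$, as one sees for $u=e_y$, $u'=e_{ij}$. So $G$ is
abelian and generated by six simple roots, and $G\cong\Lambda$.
\end{proof}

\section{Overconvergent Reduction}\label{sec:over}

From now on $p\ge5$ is a prime. Choose affine coordinates $\xi$ on
$\bX$ over $\Z_p$. Let $\cT^\circ=\Z_p\langle\xi\rangle$ be the ring
of power series whose coefficients tend to zero, and put
\[
\cT=\cT^\circ[1/p]\,,\qquad \cP=\Z_p[[p\xi]]\subset\cT^\circ\,,\qquad
\cM=\cT\big[(\ell+j)^{-1}:\ell\text{ a weight},\ j\in\Z\big]\,.
\]
These rings do not depend on $\xi$. Cocycles will now take values in
$\cM$.

The Tate algebra $\cT$ is a unique factorization domain, and the
$\ell+j$ are distinct primes in it. For a nonzero $f$ in its fraction
field, the finite sum $\ord_\ell f=\sum_{j\in\Z}\ord_{(\ell+j)}f$ is
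invariant under translation by $\Lambda$. This gives the following.

\begin{lemma}\label{lem:inj}
If $f(x+v)=F(x)f(x)$ and $\ord_\ell F\ne0$ for some weight $\ell$,
then $f=0$. In particular, $\partial_u$ is injective for every step
$u$, and a cocycle $\eta$ with $\eta_u=0$ for one step $u$ is zero.
\end{lemma}

The same argument applies in one variable $s$, with $\ell=s$ and $v=1$.

Let $\Gamma_p$ be Morita's Gamma function. Thus $\Gamma_p(0)=1$, and
$\Gamma_p(a+1)/\Gamma_p(a)$ is $-a$ if $a$ is a unit and $-1$
otherwise. We recall from \cite[Ch.~VII, \S1]{R} that
$\Gamma_p(a)\Gamma_p(1-a)=\pm1$, that
$\Gamma_p(\hf)^2=-\chi_{-4}(p)$, and that for $a\in p\Z_p$
\[
\log\Gamma_p(a)=\sum_{i\text{ odd}}l_ia^i\,,\qquad l_1\in\Z_p\,,\qquad
l_i=\frac{-1}{i(i-1)}\int_{\Z_p^\times}n^{1-i}\,dn\quad(i\ge3)\,.
\]
The Volkenborn integral here is a limit of Bernoulli numbers. By the
theorem of von Staudt and Clausen it lies in $p^{-1}\Z_p$, and it lies
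in $\Z_p$ unless $p-1$ divides $i-1$.

\begin{lemma}\label{lem:gamma}
For any integers $\mu_\ell$, the product
$\prod_\ell\Gamma_p(p\ell-\mu_\ell)$ lies in $\cP+p^{p-1}\cT^\circ$.
Its coefficients of degree $j$ have valuation at least $j/2$.
\end{lemma}

\begin{proof}
Changing the $\mu_\ell$ multiplies the product by a unit of $\cP$, so
we may take $\mu_\ell=0$. The logarithm is then
$\sum_il_ip^i\sum_\ell\ell^i$. The valuation of $l_i$ is at least $0$
for $i<p$, and at least $-1-\log_pi$ for all $i$. On the polydisc of
radius $p^{1/2}$ each term therefore has norm at most $p^{-1/2}$. The
exponential converges there and has norm $1$, which is the second
claim.

The terms with $i<p$ lie in $\cP\cap p\cT^\circ$, and those with
$i>p$ lie in $p^{p-1}\cT^\circ$. For $i=p$ we have
$l_pp^p\in p^{p-2}\Z_p$, and $\sum\ell^p\equiv(\sum\ell)^p$ is constant
modulo $p$. So the logarithm is congruent modulo $p^{p-1}$ to some
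$Y\in\cP\cap p\cT^\circ$. Its exponential is congruent to
$\sum_{k<p}Y^k/k!\in\cP$.
\end{proof}

We single out a step $v_0$ and a coordinate $X$ with $X[v_0]=1$:
\[
v_0=u_{456},\ X=\ell_{46}\ \text{ in case }A_5\,;\qquad
v_0=e_y,\ X=y+\hf\ \text{ in case }E_6\,.
\]
Complete $X$ to a coordinate system by functions invariant under
$v_0$, and let $\cT_0$ be the Tate algebra in these other coordinates.
For $f=\sum f_jX^j$ with $f_j\in\cT_0$, put
$\|f\|_\lambda=\sup_j\|f_j\|\,p^{\lambda j}$. The ring of
\emph{overconvergent} series is
\[
\cT^\dagger=\{f\in\cT:\ \|f\|_\lambda<\infty\text{ for some }\lambda>1/(p-1)\}\,.
\]
It is stable under translation by $\Lambda$. It contains $\cP$ and the
products of Lemma~\ref{lem:gamma}.

\begin{lemma}\label{lem:red}
Let $a_i,b_i\in\cT_0\cap\cT^\circ$ satisfy
$\sum_{i=1}^\nu(a_i+b_i)=j_0\in\{0,1,2\}$, and let
\[
\nabla f=\eps\prod_{i=1}^\nu(a_i+X)\,f(X+1)-\prod_{i=1}^\nu(b_i-X)\,f(X)\,.
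\]
\begin{enumerate}
\item If $j_0>0$, every element of $\cT^\dagger$ is congruent modulo
$\nabla\cT^\dagger$ to a polynomial in $\cT_0[X]$ of degree at most
$\nu-2$.
\item If $f\in\cT^\dagger$ and $\nabla f$ is a polynomial in $X$ of
degree at most $\nu-1$, then $f\in\cT_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eps=(-1)^\nu$, we have
$\nabla X^k=\eps(k+j_0)X^{k+\nu-1}+\text{lower terms}$. For $j\ge\nu$
there is thus a unique $g_j\in X\cT_0[X]$ such that $X^j-\nabla g_j$
has degree at most $\nu-1$. The coefficient of $X^i$ in $g_j$ becomes
integral on multiplication by $\prod_{k=i}^{j-\nu+1}(k+j_0)$. A
product of $L$ consecutive integers in $[1,j]$ has valuation at most
$\log_pj+(L-1)/(p-1)$. Hence $\|g_j\|_\lambda\le j\,p^{\lambda j}$
for $\lambda>1/(p-1)$.

It follows that $J(\sum f_jX^j)=\sum_{j\ge\nu}f_jg_j$ is continuous
from $\|\cdot\|_\lambda$ to $\|\cdot\|_{\lambda'}$ whenever
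$\lambda>\lambda'>1/(p-1)$. For $f\in\cT^\dagger$, the series
$f-\nabla Jf$ has degree at most $\nu-1$, and
$J\nabla f=f-f|_{X=0}$. Indeed, both statements hold for polynomials
and pass to the limit. The second gives (2). The first gives (1) after
subtracting a multiple of $\nabla1$.
\end{proof}

\section{The Frobenius Map}\label{sec:frob}

A \emph{Frobenius lift} is an affine map $\sigma\colon\bX\to\bX$ such
that $\ell\circ\sigma=p\ell-\mu_\ell$ with $\mu_\ell\in\Z$ for every
weight. Two lifts differ by an element of $\Lambda$. We write
$\mu_{ij}$ for $\mu_{\ell_{ij}}$ and put
\[
\gamma_\mu(a)=\Gamma_p(pa)\,(pa)_{-\mu}\,,\qquad
\eps(\sigma)=\eps^{\mu_{12}+\mu_{13}+\mu_{23}}\,,\qquad
\rho=\eps(\sigma)\prod_\ell\gamma_{\mu_\ell}(\ell)\in\cM\,.
\]
For a cocycle $\eta$ we define
\[
(\Fr_\sigma\eta)_v(x)=p^\delta\rho(x)\,\eta_{pv}(\sigma x)\,.
\]

\begin{lemma}\label{lem:chain}
We have
\begin{equation}\label{eq:rho}
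\rho(x+v)\,h_v(x)=\rho(x)\,h_{pv}(\sigma x)\,.
\end{equation}
The family $\Fr_\sigma\eta$ is a cocycle, and its class modulo
$\partial\cM$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
The functional equation of $\Gamma_p$ gives
$-pa\,\gamma_\mu(a+1)=(pa-\mu)_p\,\gamma_\mu(a)$. Together with
$\sum_\ell\ell[v]=0$ and $\eps(pv)=\eps(v)$, this proves
\eqref{eq:rho}. Since $\sigma(x+v)=\sigma x+pv$, it follows that
$\Fr_\sigma\eta$ satisfies \eqref{eq:cocycle}. Replacing $\sigma$ by
$\sigma+v'$ multiplies $\rho$ by $h_{v'}(\sigma x)$. The identity
$\partial_{v'}\eta_{pv}=\partial_{pv}\eta_{v'}$ then gives
\[
\Fr_{\sigma+v'}\eta=\Fr_\sigma\eta+\partial\big(p^\delta\rho\cdot(\eta_{v'}\circ\sigma)\big)\,.\qedhere
\]
\end{proof}

We call $\sigma$ \emph{reduced} if $0\le\mu_\ell<p$ for all $\ell$,
with one permitted exception: in case $E_6$ we allow
$p\le\mu_{12}<2p$. Put $\kappa=p(\ell_{12}-1)$ if the exception occurs
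and $\kappa=1$ otherwise. The sum $\sum\mu_\ell=(p-1)\sum\ell$ is
even, so a reduced lift satisfies
\begin{equation}\label{eq:kappa}
\kappa\rho=\eps(\sigma)\prod_\ell\Gamma_p(\ell\circ\sigma)\,.
\end{equation}

\begin{lemma}\label{lem:int}
Let $\sigma$ be reduced and let $u$ be a step. If $\kappa=1$ or
$u=v_0$, then
\[
\kappa B_u^-\,(\Fr_\sigma\omega)_u\ \in\ \cT^\dagger\cap p^{\delta-\nu}\big(\cP+p^{p-1}\cT^\circ\big)\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle},
\begin{equation}\label{eq:psum}
\omega_{pu}(\sigma x)=\sum_{k=0}^{p-1}\eps^kE_u(\sigma x+ku)
\prod_{\ell[u]=1}(p\ell-\mu_\ell)_k\prod_{\ell[u]=-1}(p\ell-\mu_\ell)_{-k-1}\,.
\end{equation}
The denominator of each term is a product of distinct factors
$p\ell-j$ with $\ell[u]=-1$ and $0<j<2p$. These are units of $\cP$,
except for $p(\ell-1)$. Hence $p^\nu B_u^-\,\omega_{pu}(\sigma x)\in\cP$.
Now apply \eqref{eq:kappa} and Lemma~\ref{lem:gamma}.
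\end{proof}

\begin{theorem}\label{thm:fixed}
For every Frobenius lift $\sigma$ there is a unique $\phi\in\cM$ such
that
\[
\Fr_\sigma\omega-\omega=\partial\phi\,.
\]
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:inj}. By Lemma~\ref{lem:chain}
we may choose $\sigma$. We take $\sigma(x)=o+p(x-o)$, where
\[
o=(\hf,\hf,\hf,\hf,\hf,-\hf)\ \text{ in case }A_5\,,\qquad
o=(\hf,\hf,\hf,\hf,0,0;0)\ \text{ in case }E_6\,.
\]
This lift is reduced and has $\kappa=1$. By \eqref{eq:kappa},
$\rho(o)$ equals $\Gamma_p(1)^{10}$, respectively
$\Gamma_p(1)^{10}\Gamma_p(\hf)^{16}$. So $\rho(o)=1$.

First we reduce in the direction $v_0$. The operator
$\nabla=B^-_{v_0}\partial_{v_0}$ has the form in
Lemma~\ref{lem:red}, with $j_0=1$ in case $A_5$ and $j_0=2$ in case
$E_6$. Let $f=B^-_{v_0}(\Fr_\sigma\omega)_{v_0}$, which lies in
$\cT^\dagger$ by Lemma~\ref{lem:int}. We claim that
\begin{equation}\label{eq:reduced}
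f=E_{v_0}\big(\beta_0+\beta_1X^{\nu/3}\big)+\nabla\phi\,,\qquad
\beta_0,\beta_1\in\cT_0\,,\quad\phi\in\cT^\dagger\,.
\end{equation}
In case $A_5$ this is Lemma~\ref{lem:red}(1). In case $E_6$ the
reflection $y\mapsto-y$ commutes with $\sigma$ and preserves $\rho$, so
it preserves the cocycle $\Fr_\sigma\omega$. Equation
\eqref{eq:cocycle} for the pair $v_0,-v_0$ then shows that $f$ is odd
in $X$. Moreover $(\nabla g)(-X)=-(\nabla\check g)(X)$, where
$\check g(y)=g(-y)$. Taking odd parts in Lemma~\ref{lem:red}(1) gives
\eqref{eq:reduced}, because $E_{v_0}=2X$.

Next we show that $\beta_1=0$. Let
$\eta=\Fr_\sigma\omega-\partial\phi$. For every step $u$, the function
$f_u=B_u^-\eta_u$ lies in $\cT^\dagger$. In case $A_5$ take
$u=u_{ijk}$ with exactly two indices in $\{4,5,6\}$, and in case $E_6$
take $u=e_{ij}$. Among the weights moved by $v_0$, such a step raises
$\nu/3$ and lowers $\nu/3$. For $v\in\{u,v_0\}$ put
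\[
C_v^\pm=\prod_{\ell[v]=\pm1}\big(\ell+\min(0,\ell[u])+\min(0,\ell[v_0])\big)\,.
\]
After clearing denominators, the relation
$\partial_u\eta_{v_0}=\partial_{v_0}\eta_u$ reads
\begin{equation}\label{eq:square}
\eps C_u^+f_{v_0}(x+u)-C_u^-f_{v_0}(x)=\eps C_{v_0}^+f_u(x+v_0)-C_{v_0}^-f_u(x)\,.
\end{equation}
The right side is $\nabla'f_u$, where $\nabla'$ has the form in
Lemma~\ref{lem:red} with $j_0=0$. The left side has degree at most
$\nu-1$ in $X$. By Lemma~\ref{lem:red}(2) we have $f_u\in\cT_0$, so
the right side has degree at most $\nu-2$. The vanishing of the
coefficient of $X^{\nu-1}$ on the left says that
\[
\beta_1(x+u)\prod_{\ell[v_0]=0,\ \ell[u]=1}\ell\ =\ \pm\,\beta_1(x)\prod_{\ell[v_0]=0,\ \ell[u]=-1}(\ell-1)\,.
\]
The products are not empty, so $\beta_1=0$ by Lemma~\ref{lem:inj}.

Now subtract from \eqref{eq:square} the same relation for $\omega$,
multiplied by $\beta_0(x)$. Since $E_u\in\cT_0$, we obtain
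\[
\eps\big(\beta_0(x+u)-\beta_0(x)\big)C_u^+E_{v_0}(x+u)=(f_u-\beta_0E_u)\big(\eps C_{v_0}^+-C_{v_0}^-\big)\,.
\]
Some weight is raised by both $u$ and $v_0$. It divides $C_u^+$ and
$C_{v_0}^+$ but not $C_{v_0}^-$, so it divides $f_u-\beta_0E_u$. This
function does not involve $X$, hence it is zero. Therefore
$\beta_0(x+u)=\beta_0(x)$. These steps $u$ and $v_0$ span
$\Lambda\otimes\Q$, so $\beta_0$ is a constant.

Finally we compute $\beta_0$. In case $A_5$ both $B_{v_0}^\pm$ vanish
at $o$, so $\beta_0=f(o)$. The terms of \eqref{eq:psum} with $k\ge1$
contribute multiples of $\ell_{46}$ to $f$, and the term $k=0$
contributes $\rho$. Hence $\beta_0=1$. In case $E_6$ we restrict to
the line $o+ye_y$, where $B_{v_0}^+=X^4(y+1)^2$ and
$B_{v_0}^-=X^4y^2$. By \eqref{eq:rho}, $\rho$ is periodic on this
line, hence equal to $1$. Thus
\[
f=2p^3X^4\sum_{k=0}^{p-1}\big(py+k+\hf\big)^{-3}=2X+O(X^4)\,,
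\]
while $\nabla\phi=O(X^4)$. Again $\beta_0=1$. In both cases
$\eta_{v_0}=\omega_{v_0}$, and Lemma~\ref{lem:inj} gives
$\eta=\omega$.
\end{proof}

\section{Divisibility of the Homotopy}\label{sec:div}

\begin{proposition}\label{prop:div}
Let $\sigma$ be reduced and let $\phi$ be as in
Theorem~\ref{thm:fixed}. Then
\begin{enumerate}
\item $\kappa\phi\in\cT$;
\item if $p>\nu$, then $\kappa\phi\in p^\delta\cT^\circ$;
\item if $p>\nu+1$, then $\kappa\phi$ is constant modulo $p^{\delta+1}\cT^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a weight $\ell$ and a step $u$ with $\ell[u]=1$. We have
\[
\phi(x)=h_u(x)\phi(x+u)+\omega_u(x)-p^\delta\rho(x)\,\omega_{pu}(\sigma x)\,.
\]
The functions $h_u$, $\omega_u$, $\omega_{pu}\circ\sigma$ and
$\kappa\rho$ have no pole along any hyperplane $\ell=j$ with $j\in\Z$.
Neither has $\phi$ when $j$ is large. By descending induction on $j$,
$\phi$ has no such pole at all, unless $\kappa\ne1$ and
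$\ell=\ell_{12}$. In that case the induction allows a simple pole
along $\ell=1$. It does not propagate, because $h_u$ vanishes along
$\ell=0$. This proves (1).

Suppose $\phi\ne0$. Write $\kappa\phi=p^a\phi_0$, where
$\phi_0\in\cT^\circ$ reduces modulo $p$ to a nonzero polynomial of
total degree $k$. Since $\kappa$ is invariant under $v_0$,
\begin{equation}\label{eq:top}
p^a\big(\eps B_{v_0}^+\phi_0(x+v_0)-B_{v_0}^-\phi_0(x)\big)
=\kappa B_{v_0}^-(\Fr_\sigma\omega)_{v_0}-\kappa E_{v_0}\,.
\end{equation}
The leading forms of $B_{v_0}^+$ and $B_{v_0}^-$ are coprime modulo
$p$. So the bracket reduces to a polynomial of total degree exactly
$k+\nu$, and the left side has a coefficient of degree $k+\nu$ and
valuation $a$. The polynomial $\kappa E_{v_0}$ has degree less than
$\nu$. Applying Lemma~\ref{lem:int} to the right side of
\eqref{eq:top}, we find
\[
a\ \ge\ \delta-\nu+\min(k+\nu,\,p-1)\,.
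\]
Thus $a\ge\delta$ if $p>\nu$, and $a>\delta$ if $p>\nu+1$ and $k>0$.
\end{proof}

\section{Restriction to Lines}\label{sec:lines}

We use the five \emph{base points} $c$ of Table~\ref{tab:base}, each
with a permutation $\tau$ of the $w_i$. To each we attach the lift
\[
\sigma(x)=c'+p(x-c)\,,\qquad
c'=\begin{cases}c&\text{if }p\equiv1\pmod4\,;\\ \tau c&\text{if }p\equiv3\pmod4\,.\end{cases}
\]
At $c_3$ and $c_4$, the permutation $\tau$ exchanges the weights with
values $\frac14$ and $\frac34$. At $c_4$ it also exchanges those with
values $\hf$ and $\frac32$. Hence $\sigma$ is a reduced Frobenius
lift, and $\kappa\neq1$ only for $c_4$, where $\kappa(c_4)=p/2$. The
values $\rho(c)$ in the table follow from \eqref{eq:kappa}. Here
$\eps(\sigma)=\chi_{-4}(p)$ for $c_1$, and $\eps(\sigma)=1$ for the
other points. We put
\[
\psi=\kappa\phi/\kappa(c)\in\cT\,.
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
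\[
\begin{array}{|c|c|c|c|c|c|}\hline
&\text{case}&c&\tau&\text{values of the weights}&\rho(c)\\\hline
c_1&A_5&(\frac14,\frac14,\frac14,\frac14,\frac14,\frac34)&1&\hf^{[10]},1^{[5]}&1\\
c_2&A_5&(\hf,\hf,\hf,\hf,0,0)&1&0,\hf^{[8]},1^{[6]}&1\\
c_3&A_5&(\hf,\hf,\hf,\hf,\frac14,-\frac14)&(56)&0,\frac14^{[4]},\frac34^{[4]},1^{[6]}&1\\
c_4&E_6&(\frac34,\frac34,\frac14,\frac14,0,0;0)&(13)(24)&0,\frac14^{[8]},\hf,\frac34^{[8]},1^{[8]},\frac32&\chi_{-4}(p)/p\\
c_5&E_6&(\hf,\hf,\hf,\hf,0,0;0)&1&0,\hf^{[16]},1^{[10]}&1\\\hline
\end{array}
\]
\caption{The base points.}\label{tab:base}
\end{table}

\begin{proposition}\label{prop:line}
Let $c$ be a base point, let $v\in\Lambda$ be fixed by $\tau$, and let
$d\ge1$. Put $q(s)=s^d\kappa(c+sv)/\kappa(c)$. Suppose that $\omega_v$
is regular at the generic point of the line $c+sv$, and that
\begin{equation}\label{eq:line}
h_v(c+sv)=\frac{q(s+1)}{q(s)}\,\theta(s)\,,\qquad\omega_v(c+sv)=\frac{R(s)}{q(s)}\,,
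\end{equation}
where $R$, $\theta$ and $1/\theta$ have no poles at $s=0,1,2,\ldots$
Let $A(n)=\theta(0)\cdots\theta(n-1)$ and
$\Sigma(N)=\sum_{n<N}R(n)A(n)$. Then for all $N\ge0$,
\[
p^{\delta-d}\rho(c)\,\Sigma(pN)-\Sigma(N)=N^dA(N)\,\psi(c+Nv)\,.
\]
\end{proposition}

\begin{proof}
The point $\sigma(c+sv)$ is $c+psv$ or its image under $\tau$. By
symmetry, $h_{pv}$ and $\omega_{pv}$ take the same values at these two
points. The function
\[
\tilde\rho(s)=\rho(c+sv)\frac{q(s)}{q(ps)}=\frac{(\kappa\rho)(c+sv)}{p^d\,\kappa(c+psv)}
\]
lies in $\Q_p\langle s\rangle$, and $\tilde\rho(0)=p^{-d}\rho(c)$. By
\eqref{eq:rho} it satisfies
\[
\tilde\rho(s+1)\,\theta(s)=\tilde\rho(s)\,\theta(ps)\cdots\theta(ps+p-1)\,.
\]
Hence $\tilde\rho(n)=p^{-d}\rho(c)A(pn)/A(n)$. Restrict the
$v$-component of Theorem~\ref{thm:fixed} to the line and multiply by
$q(s)$. This gives
\begin{multline*}
p^\delta\tilde\rho(s)\sum_{k=0}^{p-1}\theta(ps)\cdots\theta(ps+k-1)\,R(ps+k)-R(s)\\
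=\theta(s)(s+1)^d\,\psi(c+sv+v)-s^d\,\psi(c+sv)\,.
\end{multline*}
Set $s=n$, multiply by $A(n)$ and sum over $0\le n<N$.
\end{proof}

All lines through $c$ share the value $\psi(c)$, so we may compute it
on a line where the series is elementary. For $k\ge2$ and $a\in\Z_p$,
define by a Volkenborn integral
\[
\zeta_p(k,a)=\frac1{k-1}\int_{n+a\in\Z_p^\times}(n+a)^{1-k}\,dn\,.
\]
We put
\[
L_p(k,1)=\zeta_p(k)=\zeta_p(k,1)\,,\qquad
L_p(k,\chi_{-4})=4^{-k}\big(\zeta_p(k,\tfrac14)-\zeta_p(k,\tfrac34)\big)\,.
\]
These are the Kubota-Leopoldt values at $k$ for $\chi$ times the
$(1-k)$-th power of the Teichm\"uller character. Comparing Riemann
sums gives $\sum_{j=1}^f\zeta_p(k,j/f)=f^k\zeta_p(k)$ for $p\nmid f$.
The rule $\int(F(n+M)-F(n))\,dn=\sum_{n<M}F'(n)$ of \cite[Ch.~V]{R}
and Taylor's formula give Washington's expansion \cite{W}, valid for
$k\ge1$:
\begin{equation}\label{eq:wash}
\sum_{\substack{0\le n<pN\\ n+a\in\Z_p^\times}}(n+a)^{-k}=-\sum_{j\ge1}\binom{-k}{j}\zeta_p(k+j,a)\,(pN)^j\,.
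\end{equation}

\begin{lemma}\label{lem:values}
The values $\psi(c)$ for $c=c_1,\ldots,c_5$ are
\begin{gather*}
28p^3\zeta_p(3)\,,\qquad-14p^3\zeta_p(3)\,,\qquad-56p^3\zeta_p(3)\,,\\
-1536\,\chi_{-4}(p)\,p^4L_p(4,\chi_{-4})\,,\qquad-372p^5\zeta_p(5)\,.
\end{gather*}
\end{lemma}

\begin{proof}
Take $v=e_{12}$ in case $A_5$ and $v=e_y$ in case $E_6$. By
Proposition~\ref{prop:omega}, equation \eqref{eq:line} holds with
$\theta=1$ and the following data:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&d&R(s)&p^{\delta-d}\rho(c)\\\hline
c_1&1&2(s+\hf)^{-2}&p^2\\
c_2&2&2(s+\hf)^{-1}&p\\
c_3&2&(s+\frac14)^{-1}+(s+\frac34)^{-1}&p\\
c_4&2&2(s+\frac14)^{-2}-2(s+\frac34)^{-2}&\chi_{-4}(p)\,p^2\\
c_5&2&2(s+\hf)^{-3}&p^3
\end{array}
\]
In Proposition~\ref{prop:line}, the terms $(n+a)^{-k}$ of $\Sigma(pN)$
with $n+a\in p\Z_p$ cancel $\Sigma(N)$. The other terms are summed by
\eqref{eq:wash}. We compare coefficients of $N^d$, using
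$\zeta_p(k,\hf)=(2^k-1)\zeta_p(k)$ and
$\zeta_p(3,\frac14)+\zeta_p(3,\frac34)=56\,\zeta_p(3)$.
\end{proof}

\section{Supercongruences}\label{sec:main}

Table~\ref{tab:paths} assigns to each series a base point $c$, a
direction $v$ fixed by $\tau$, a path and a constant $K$. Let
$v'\in\Lambda$ be the sum of the vectors in the path. In every row
\begin{equation}\label{eq:twist}
c+sv+v'=\tau\big(c+(s+1)v\big)\,.
\end{equation}
Thus $v'=v$ except for series 5 and 6. For those two,
$v'+\tau v'=2v$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{|c|c|c|c|c|}\hline
&c&v&\text{path}&K\\\hline
1&c_1&\hf(1,1,1,1,-1,-3)&u_{123},\ u_{124},\ u_{345}&2^4\\
2&c_1&\hf(1,1,1,1,1,-5)&e_{56},\ u_{234},\ u_{145},\ u_{123}&2^{12}\\
3&c_1&(1,1,0,0,0,-2)&e_{16},\ e_{26}&2^8\\
4&c_2&\hf(-1,-1,-1,-3,3,3)&e_{54},\ u_{456},\ e_{64}&-2^7\\
5&c_3&\hf(-2,-2,-2,0,3,3)&u_{456},\ e_{64},\ u_{456}&-2^{11}\\
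6&c_4&\hf(-1,-1,-1,-1,2,2;0)&e_{51},\ e_{62}&2^5\\
7&c_5&(-1,-1,-1,-1,2,2;0)&e_{51},\ e_{62},\ e_{53},\ e_{64}&-2^{19}\\
8&c_5&\hf(-1,-1,-1,-3,3,3;1)&e_{54},\ u_{456}+\hf e_y,\ e_{64}&-2^{13}\\\hline
\end{array}
\]
\caption{The eight series as paths.}\label{tab:paths}
\end{table}

\begin{lemma}\label{lem:paths}
For each series let $d=2m+1$, let $q$ be as in
Proposition~\ref{prop:line}, and let
$\theta(s)=z\prod_i(s+\alpha_i)/(s+1)^d$. Then
\[
h_{v'}(c+sv)=\frac{q(s+1)}{q(s)}\,\theta(s)\,,\qquad
\omega_{v'}(c+sv)=\frac{P(s)}{K\,q(s)}\,.
\]
\end{lemma}

\begin{proof}
Note that $q=s^7(1-2s)$ for series 6 and $q=s^d$ otherwise. Let
$(E_j,U_j,D_j)$ be the value of $(E_u,\eps(u)B_u^+,B_u^-)$ for the
$j$-th vector $u$ of the path, at the point where that vector starts.
By \eqref{eq:cocycle},
\begin{equation}\label{eq:path}
h_{v'}=\prod_j\frac{U_j}{D_j}\,,\qquad
\omega_{v'}=\sum_j\frac{U_1\cdots U_{j-1}\,E_j}{D_1\cdots D_j}\,.
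\end{equation}
With $t=s+\hf$, the triples for series 1--5 and 8 are as follows:
{\small
\begin{align*}
1:\ &(1,-t^3,-s^2),\ \ (1,-t^2(t+1),-st),\ \ (1,-\tfrac14t,s^2(t+1));\\
2:\ &(3s+\hf,t^4,16s^4),\ \ (1,-t^3,4st^2),\ \ (1,-t^2(t+1),4t^3),\ \ (1,-t^3,4t^2(t+1));\\
3:\ &(3s+\hf,(2s+\hf)t^3,8s^4),\ \ (3t,(2s+\tfrac32)t^3,8st^3);\\
4:\ &(3s+\hf,3st^3,4s^3),\ \ (1,\tfrac14(3s+1),-s^3),\ \ (3t,(3s+2)t^3,-4t^3);\\
5:\ &(1,-\tfrac98st(6s+1),-8s^3),\ \ (\tfrac14(6s+1),\tfrac18t^3(3s+1),-\tfrac32s^3t),\\
&(1,-\tfrac38t(6s+5)(3s+2),-8t^3);\\
8:\ &(3s+\hf,3s(2s+\hf)t^4,8s^5),\ \ (2s+\hf,-\tfrac14(3s+1)t^3,-4s^4t^2),\\
&(3t,(3s+2)(2s+\tfrac32)t^4,-8st^4).
\end{align*}}%
The products in \eqref{eq:path} equal $z\prod_i(s+\alpha_i)/s^d$. The
sums, multiplied by $Ks^d$, are
{\small
\begin{align*}
1:\ &16(-s^3-s^2t^2+t^4);\\
2:\ &128s(6s+1)+(64-16+4)t^2;\\
3:\ &16s(6s+1)+6t(4s+1);\\
4:\ &-16s^2(6s+1)+96t^3-18t(3s+1);\\
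5:\ &256s^2+48(6s+1)^2-3(6s+1)(3s+1);\\
8:\ &-512s^4(6s+1)+192s(4s+1)^2t^2+36(4s+1)(3s+1)t^2.
\end{align*}}%
These expand to the polynomials $P(s)$ of Table~\ref{tab:series}.

For series 6 and 7, consider the path $e_{51},e_{62}$ starting from
$(1-a,1-a,a-b,a-b,b,b;0)$. Its triples are
\begin{gather*}
\big(a+b,\ 2b(1-a+b)a^4,\ (2a-1)(a-b)b^4\big)\,,\\
\big(a+b,\ (b-a)(2b+1)a^4,\ -2a(1-a+b)b^4\big)\,.
\end{gather*}
Therefore
\[
h_{e_{51}+e_{62}}=\frac{(2b+1)\,a^7}{(2a-1)\,b^7}\,,\qquad
\omega_{e_{51}+e_{62}}=-\frac{(a+b)(a^2+ab+b^2)}{(2a-1)\,b^7}\,.
\]
Series 6 is the case $(a,b)=(t/2,s)$, since its polynomial is
$(6s+1)(28s^2+8s+1)$. For series 7 we use these formulas with
$(a,b)=(t,2s)$, apply the permutation $(13)(24)$, and use them again
with $(a,b)=(t,2t)$. This gives
$h_{v}=(4s+1)(4s+3)t^7/(2^{16}s^9)$ and
\[
Ks^9\omega_{v}=256s(6s+1)(28s^2+8s+1)+168(4s+1)t^3=P(s)\,.\qedhere
\]
\end{proof}

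\begin{theorem}\label{thm:main}
Let $S(N)$ be the sum \eqref{eq:series} for one of the series in
Table~\ref{tab:series}, and let $p\ge5$. There is a series
$g\in\Q_p\langle s\rangle$ with $g(0)=r\,L_p(m+1,\chi)$ such that
\begin{equation}\label{eq:main}
S(pN)-\chi(p)\,p^mS(N)=(pN)^{2m+1}A(N)\,g(N)
\end{equation}
for all $N\ge0$. Moreover, the following congruences hold in $\Z_p$.
\begin{enumerate}
\item If $m=2$ or $p\ge7$, then $g\in\Z_p\langle s\rangle$, and
\[
S(pN)\equiv\chi(p)\,p^mS(N)\pmod{(pN)^{2m+1}}\,.
\]
\item If $m=2$ or $p\ge11$, then
\[
S(pN)\equiv\chi(p)\,p^mS(N)+r\,L_p(m+1,\chi)\,A(N)\,(pN)^{2m+1}\pmod{(pN)^{2m+2}}\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g(s)=K\chi(p)\,p^{-m-1}\psi(c+sv)$. Lemma~\ref{lem:values} gives
the value of $g(0)$. In every row
$p^{\delta-d}\rho(c)=\chi(p)p^{-m}$. If $v'=v$, then \eqref{eq:main}
follows from Lemma~\ref{lem:paths} and Proposition~\ref{prop:line}
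with $R=P/K$.

Consider series 5 and 6. By \eqref{eq:twist}, the symmetry under
$\tau$ and Lemma~\ref{lem:paths},
\[
h_{2v}(c+sv)=\frac{q(s+2)}{q(s)}\,\theta(s)\theta(s+1)\,,\qquad
\omega_{2v}(c+sv)=\frac{P(s)+\theta(s)P(s+1)}{K\,q(s)}\,.
\]
Proposition~\ref{prop:line} for the vector $2v$ therefore proves
\eqref{eq:main} for even $N$. Multiplication by $p$ permutes the
$\alpha_i$ modulo $\Z$, so
\begin{equation}\label{eq:ratio}
\frac{A(pn)}{A(n)}=z^{(p-1)n}\prod_i\frac{\Gamma_p(\alpha_i+pn)\,\Gamma_p(1)}{\Gamma_p(\alpha_i)\,\Gamma_p(1+pn)}\,.
\end{equation}
This is the value at $n$ of an element of $\Z_p\langle s\rangle$. Let
$\Delta(N)$ be the difference of the two sides of \eqref{eq:main}. By
\eqref{eq:ratio} we have $\Delta(n+1)-\Delta(n)=A(n)F(n)$ for some
$F\in\Q_p\langle s\rangle$. Since $\Delta$ vanishes at even integers,
the equation $F(s)+\theta(s)F(s+1)=0$ holds for all even $s\ge0$, and
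hence identically. The orders of $\theta$ at the integers sum to $-d$,
so $F=0$ by the one-variable form of Lemma~\ref{lem:inj}. Thus
$\Delta=0$, and \eqref{eq:main} holds for all $N$.

In every row $p^\delta/\kappa(c)$ has valuation $m+1$.
Proposition~\ref{prop:div} then shows that $g\in\Z_p\langle s\rangle$
if $p>\nu$, and that $g(s)-g(0)\in ps\,\Z_p\langle s\rangle$ if
$p>\nu+1$. Finally $A(N)\in\Z_p$, because $z$ is a unit and
$(\alpha)_N/N!\in\Z_p$ for $\alpha\in\Z_p$. This proves (1) and (2).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For Gourevich's series, Theorem~\ref{thm:main} with $N=1$ gives
\[
\sum_{n=0}^{p-1}\frac{(\hf)_n^7}{n!^7}\,\frac{168n^3+76n^2+14n+1}{2^{6n}}
\equiv\Big(\frac{-1}{p}\Big)p^3\pmod{p^7}
\]
for $p\ge7$. Zudilin conjectured this for all odd $p$, and the two
remaining primes can be checked directly. We have
$2^{33}S(3)=8865183375$ and $S(5)\equiv S(3)\pmod{5^7}$, while
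\[
2^{33}\big(S(3)+3^3\big)=3^7\cdot110102157\,,\qquad
2^{33}\big(S(3)-5^3\big)=-5^7\cdot13630421\,.
\]
So the conjectures of \cite{Z} for series 1, 2 and 6 hold for all the
primes for which they were stated. Since $A(1)=2^{-13}$, the next term
for $p\ge11$ is $-6L_p(4,\chi_{-4})\,p^7$.
\end{example}

\begin{example}
For Cullen's series we have $A(1)=3\cdot2^{-23}$. Hence for $p\ge11$
\begin{multline*}
\sum_{n=0}^{p-1}\frac{(\hf)_n^7(\frac14)_n(\frac34)_n}{n!^9}\,
\frac{43680n^4+20632n^3+4340n^2+466n+21}{2^{12n}}\\
\equiv21p^4+\frac{279}4\,\zeta_p(5)\,p^9\pmod{p^{10}}\,.
\end{multline*}
Taking $N=p^{k-1}$ gives $S(p^k)\equiv p^4S(p^{k-1})\pmod{p^{9k}}$
for all $p\ge7$ and $k\ge1$. The bound on $p$ is sharp. Indeed,
$\zeta_5(5)$ has valuation $-1$ by the theorem of von Staudt and
Clausen, and $A(5^{k-1})$ is a unit by \eqref{eq:ratio}. So
\eqref{eq:main} shows that $S(5^k)-5^4S(5^{k-1})$ has valuation
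exactly $9k-1$ for all large $k$.
\end{example}

\begin{thebibliography}{CDLNS}

\bibitem[AP]{AP} M.~Aldi and A.~Peruni\v ci\'c, \emph{$p$-adic
Berglund-H\"ubsch duality}, Adv. Theor. Math. Phys. \textbf{19} (2015).

\bibitem[Au]{Au} K.~C.~Au, \emph{Wilf-Zeilberger seeds and non-trivial
hypergeometric identities}, arXiv:2312.14051.

\bibitem[B]{B} F.~Beukers, \emph{Supercongruences using modular
forms}, arXiv:2403.03301.

\bibitem[BRS]{BRS} F.~J.~van de Bult, E.~M.~Rains, and J.~V.~Stokman,
\emph{Properties of generalized univariate hypergeometric functions},
Comm. Math. Phys. \textbf{275} (2007), 37--95.

\bibitem[CDLNS]{CDLNS} S.~Chisholm, A.~Deines, L.~Long, G.~Nebe, and
H.~Swisher, \emph{$p$-adic analogues of Ramanujan type formulas for
$1/\pi$}, Mathematics \textbf{1} (2013), 9--30.

\bibitem[CZ]{CZ} W.~Chu and W.~Zhang, \emph{Accelerating Dougall's
${}_5F_4$-sum and infinite series involving $\pi$}, Math. Comp.
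\textbf{83} (2014), 475--512.

\bibitem[CG]{CG} H.~Cohen and J.~Guillera, \emph{Rational
hypergeometric Ramanujan identities for $1/\pi^c$: survey and
generalizations}, arXiv:2101.12592.

\bibitem[D]{D} B.~Dwork, \emph{On the Boyarsky principle}, Amer. J.
Math. \textbf{105} (1983), 115--156.

\bibitem[G1]{G1} J.~Guillera, \emph{Bilateral Ramanujan-like series for
$1/\pi^k$ and their congruences}, Int. J. Number Theory \textbf{16}
(2020).

\bibitem[G2]{G2} J.~Guillera, \emph{Heuristic derivation of Zudilin's
supercongruences for rational Ramanujan series}, Rev. R. Acad. Cienc.
Exactas F\'is. Nat. Ser. A Mat. RACSAM.

\bibitem[GZ]{GZ} J.~Guillera and W.~Zudilin, \emph{``Divergent''
Ramanujan-type supercongruences}, Proc. Amer. Math. Soc. \textbf{140}
(2012), 765--777.

\bibitem[Q]{Q} W.-W.~Qi, \emph{Proof of two supercongruences of
Guillera and Zudilin}, arXiv:2604.04006.

\bibitem[R]{R} A.~M.~Robert, \emph{A course in $p$-adic analysis},
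Graduate Texts in Mathematics, vol.~198, Springer, 2000.

\bibitem[VH]{VH} L.~Van Hamme, \emph{Some conjectures concerning
partial sums of generalized hypergeometric series}, $p$-adic functional
analysis (Nijmegen, 1996), Dekker, 1997, pp.~223--236.

\bibitem[W]{W} L.~C.~Washington, \emph{$p$-adic $L$-functions and sums
of powers}, J. Number Theory \textbf{69} (1998), 50--61.

\bibitem[Ze]{Ze} D.~Zeilberger, \emph{Closed form (pun intended!)},
Contemp. Math. \textbf{143} (1993), 579--607.

\bibitem[Zh]{Zh} H.~Zheng, \emph{A two-step supercongruence for an
Ap\'ery-like sequence}, arXiv:2609.23355.

\bibitem[Z]{Z} W.~Zudilin, \emph{Ramanujan-type supercongruences},
J. Number Theory \textbf{129} (2009), 1848--1857.

\end{thebibliography}
\end{document}
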